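# A sharp limit theorem for isotonic regression on countable preordered sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anevski and Pastukhov derived the ℓ₂ limit law of an isotonized estimator from an ℓ₂ limit law of the basic estimator. We prove a limit theorem in every ℓ_r, 1 ≤ r < ∞, for which the basic estimator need not even be ℓ₂-consistent. For the isotonic estimator of a probability mass function (pmf) on any countable preorder, we find the exact condition for a √n limit law in ℓ_r, including total variation. When the condition fails, the normalized error tends to infinity. The main tool is a new inequality: on any lattice of sets, the expected supremum of the empirical process is at most √2 times that of Gaussian white noise.

## 1. Setting and previous results

Let $(\mathcal X,\preceq)$ be a countable preordered set. Write $\ell_r=\ell_r(\mathcal X)$, $h(U)=\sum_{x\in U}h(x)$, and $e_x$ for the unit vectors. The symbol $\Rightarrow$ denotes convergence in distribution, and $Z=(Z_x)$ is a family of independent standard normals.

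As in [AP], weights satisfy $\Lambda^{-1}\le w\le\Lambda$ for a constant $\Lambda$. We write $\langle\cdot,\cdot\rangle_w$ and $\|\cdot\|_{r,w}$ for the weighted inner product and norms, with $\|\cdot\|_{\infty,w}=\|\cdot\|_\infty$. Isotonic regression $\Pi$ is the $\|\cdot\|_{2,w}$-projection onto the cone $K$ of isotonic elements of $\ell_2$. Decreasing functions are covered by reversing the order.

Fix $g\in K$. A *block* is a nonempty level set $\{g=c\}$ with $c\ne0$. Since $g\in\ell_2$, blocks are finite, and each nonzero value of $g$ is isolated in its range. Let $\Pi_B$ denote isotonic regression on the block $B$.

Let $T$ be the closed convex cone of all $v\in\ell_2$ that are isotonic on each level set of $g$ and satisfy, at each $x$ with $g(x)=0$,

$$v(x)\le0\ \text{ if }\{y:y\succeq x\}\text{ is infinite},\qquad v(x)\ge0\ \text{ if }\{y:y\preceq x\}\text{ is infinite}.\tag{1}$$

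Let $\varphi$ be the projection onto $T$. It acts separately on each level set and equals $\Pi_B$ on each block. Apart from the constraints (1), it is the operator $\varphi$ of [AP].

**General estimators.** Theorem 3 of [AP] states that if $a_n(\hat g_n-g)\Rightarrow\lambda$ in $\ell_2$, then $a_n(\Pi\hat g_n-g)\Rightarrow\varphi(\lambda)$ in $\ell_2$. Such Hilbert space results also follow from Zarantonello's directional derivative of a projection and the delta method; see [FS]. The statement in [AP] omits (1) and lets the rate vary between level sets. Section 3 shows that it needs correction on both points.

**Probability mass functions.** For a decreasing pmf $p$ on $\mathbb N$, Jankowski and Wellner [JW] proved the $\ell_2$ limit theorem. They obtained the limit law of the $\ell_1$ error assuming

$$\sum_x\sqrt{p(x)}<\infty.\tag{2}$$

For general countable partial orders, Pastukhov [P] obtained the $\sqrt n$ rate in $\ell_1$, again under (2). By the Borisov–Durst theorem, (2) is exactly the condition for the *unconstrained* empirical pmf to satisfy the central limit theorem in $\ell_1$.

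For decreasing densities on a half-line, Birgé [B] proved an $L_1$ risk bound involving $\sum_J\sqrt{P(J)}$ over partitions into intervals $J$. That result is specific to a total order. I know of no previous necessary and sufficient condition for a limit law of the isotonic pmf estimator in $\ell_r$ with $r<2$.

## 2. Results

The first theorem requires control of the basic error only after its projection by $\varphi$.

**Theorem 1.** Let $\hat g_n$ be random elements of $\ell_2$. Compute $\Pi$ and $\varphi$ with possibly random weights $w_n\in[\Lambda^{-1},\Lambda]^{\mathcal X}$, and put
$$\Delta_n=\Pi\hat g_n-g,\qquad R_n=\varphi(\hat g_n-g).$$

(a) For $1\le r\le\infty$, we have $\|\Delta_n\|_{r,w_n}\le\|R_n\|_{r,w_n}$.

(b) If $\|R_n\|_\infty\to0$ in probability, then $\mathbb P(\Delta_n=R_n\text{ on }B)\to1$ for every block $B$.

(c) Let $1\le r<\infty$ and $a_n\to\infty$. If $(a_nR_n)$ is tight in $\ell_r$, then $a_n\|\Delta_n-R_n\|_r\to0$ in probability. In particular, $a_nR_n\Rightarrow V$ in $\ell_r$ implies $a_n\Delta_n\Rightarrow V$ in $\ell_r$.

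This contains the corrected common-rate forms of Theorems 3 and 4 of [AP]. It is strictly stronger even for $r=2$, as Example 1 in Section 6 shows.

For pmfs we obtain a necessary and sufficient condition. Take unit weights and let $g=p$ be an isotonic pmf. Let $\hat p_n$ be the empirical pmf of $n$ independent observations from $p$. Then $\Pi\hat p_n$ is the order-restricted maximum likelihood estimator studied in [JW, AP, P]. Put
$$V_n=\sqrt n\,(\Pi\hat p_n-p).$$
Let $Y$ be the centered Gaussian element of $\ell_2$ with covariance $p(x)1_{x=y}-p(x)p(y)$. Define
$$\omega_r(B)=|B|^{-r/2}\,\mathbb E\|\Pi_BZ\|_r^r,\qquad S_r(p)=\sum_{\text{blocks }B}p(B)^{r/2}\,\omega_r(B).$$
The number $\omega_r(B)$ depends only on the preorder on $B$.

**Theorem 2.** Let $p$ be an isotonic pmf on any countable preordered set, and let $1\le r\le2$.

(a) For every $n$, $\mathbb E\|V_n\|_r^r\le C_rS_r(p)$, where $C_1=\sqrt2$ and $C_r=16$ for $r>1$.

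(b) If $S_r(p)<\infty$, then $\varphi(Y)\in\ell_r$ almost surely, $V_n\Rightarrow\varphi(Y)$ in $\ell_r$, and $\mathbb E\|V_n\|_r^r\to\mathbb E\|\varphi(Y)\|_r^r$.

(c) If $S_r(p)=\infty$, then $\varphi(Y)\notin\ell_r$ almost surely, and $\|V_n\|_r\to\infty$ in probability.

Since $S_2(p)\le1$, convergence always holds for $r\ge2$. Thus **the limit theorem holds in $\ell_r$ exactly when the proposed limit belongs to $\ell_r$.**

The *width* of a block is the largest size of a set of pairwise incomparable elements in it.

**Corollary 3.**

(a) Suppose the blocks have uniformly bounded width, as they do for a total order. For $1\le r<2$, $V_n$ converges in distribution in $\ell_r$ if and only if $\sum_Bp(B)^{r/2}|B|^{1-r}<\infty$. For $r=1$ the condition is
$$\sum_B\sqrt{p(B)}<\infty.$$

(b) For any countable preorder and any pmf $p$, isotonic or not,
$$\mathbb E\|\Pi\hat p_n-p\|_1\le\inf_{q\text{ isotonic pmf}}\Big\{2\|p-q\|_1+\sqrt{2/n}\;S_1(q)\Big\}.$$

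Part (b) is an analogue of Birgé's bound for arbitrary preorders. Section 6 gives pmfs on $\mathbb N$ and $\mathbb N^2$ for which $\hat p_n$ converges no faster than logarithmically in total variation, while $\Pi\hat p_n$ has a $\sqrt n$ limit law.

The difficulty in Theorem 2 is that, for each $n$, distant blocks contain too few observations for a Gaussian approximation. The following inequality handles all blocks and sample sizes.

**Theorem 4.** Let $X_1,\dots,X_n$ be independent with law $P$ on any measurable space. Let $\mathcal L$ be a countable family of measurable sets that contains $\emptyset$ and is closed under finite unions and intersections. Put $\mathbb G_n(U)=n^{-1/2}\sum_i(1_U(X_i)-P(U))$, and let $W$ be the centered Gaussian process with covariance $P(U\cap U')$. For $u\ge0$, $c=\sqrt2+u/(3\sqrt n)$, and either sign,
$$\mathbb E\sup_{U\in\mathcal L}\big[\pm\mathbb G_n(U)-cuP(U)\big]\le c\,\mathbb E\sup_{U\in\mathcal L}\big[W(U)-uP(U)\big].$$

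Section 7 deduces that every such pregaussian family is a Donsker class.

## 3. Proof of Theorem 1

Contraction properties of isotonic regression are classical; see [RWD]. We prove the form we need by a test-function argument familiar from the theory of completely accretive operators.

**Lemma 5.** If $Q$ is $\Pi$ or $\varphi$, then $\|Qa-Qb\|_{r,w}\le\|a-b\|_{r,w}$ for all $a,b\in\ell_2$ and $1\le r\le\infty$.

*Proof.* Both $K$ and $T$ are closed under $(f,f')\mapsto\Psi(f,f')$ whenever $\Psi$ is Lipschitz, nondecreasing in each variable, and zero at the origin.

Put $f=Qa$, $f'=Qb$ and $\theta=f-f'$. Let $\psi$ be nondecreasing and Lipschitz, with $\psi(0)=0$. For small $\varepsilon>0$, both $f-\varepsilon\psi(\theta)$ and $f'+\varepsilon\psi(\theta)$ lie in the cone. The variational inequalities for the two projections give
$$\langle\theta,\psi(\theta)\rangle_w\le\langle a-b,\psi(\theta)\rangle_w.$$

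Let $r<\infty$ and $\eta>0$. Since $\theta$ takes finitely many values outside $[-\eta,\eta]$, we can choose $\psi$ with $\psi(\theta)=\operatorname{sgn}(\theta)|\theta|^{r-1}1_{|\theta|>\eta}$. Hölder's inequality gives $\|\theta1_{|\theta|>\eta}\|_{r,w}\le\|a-b\|_{r,w}$. Let $\eta\downarrow0$. The case $r=\infty$ follows by letting $r\to\infty$. ∎

The next lemma is a quantitative $\ell_r$ form of the polyhedricity idea of Mignot and Haraux [H].

**Lemma 6.** Let $h\in\ell_2$ and $v=\varphi(h)$. If $g+z\in K$ and $\langle h-v,z\rangle_w=0$, then
$$\|\Pi(g+h)-g-z\|_{r,w}\le\|v-z\|_{r,w},\qquad1\le r\le\infty.$$

*Proof.* The residual $\nu=h-v$ satisfies $\langle\nu,f\rangle_w\le0$ for all $f\in T$. Elements of $K$ vanish at infinity, so they satisfy (1) and $K\subset T$. Also $\pm g\in T$, so $\langle\nu,g\rangle_w=0$.

Thus $\nu$ is in the polar cone of $K$ and is orthogonal to $g+z\in K$. Hence $\Pi(g+z+\nu)=g+z$. Apply Lemma 5 to $g+h$ and $g+z+\nu$. ∎

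**Proof of Theorem 1.** For (a), take $z=0$ in Lemma 6.

For (b), choose $\delta>0$ such that all other values of $g$ are at distance at least $\delta$ from its value on $B$. Suppose $\|R_n\|_\infty<\delta/3$. By (a), $\Pi\hat g_n$ satisfies every constraint linking $B$ to its complement with slack at least $\delta/3$. Its restriction to $B$ is therefore a local, hence global, minimizer of the least squares problem on $B$. That minimizer is $\Pi_B\hat g_n=(g+R_n)|_B$.

For (c), fix a compact set $\mathcal C\subset\ell_r$ and $\eta>0$. By compactness,
$$A=\{x:\sup_{v\in\mathcal C}|v(x)|>\eta\}\ \text{ is finite},\qquad M=\sup_{v\in\mathcal C}\|v\|_\infty<\infty.$$
Work on the event $a_nR_n\in\mathcal C$. Put
$$\tau(s)=\operatorname{sgn}(s)(|s|-\eta)_+,\qquad z=a_n^{-1}\tau(a_nR_n).$$
We check the two hypotheses of Lemma 6 with $h=\hat g_n-g$.

*Orthogonality.* The maps $s\mapsto s\pm\tau(s)$ are nondecreasing, so $R_n\pm z\in T$. Optimality of $R_n$ gives $\langle h-R_n,z\rangle_{w_n}=0$.

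*Feasibility.* Let $x\preceq y$. If $g(x)=g(y)$, then $z(x)\le z(y)$. If $g(x)<g(y)$, the constraint on $g+z$ can fail only when $z(x)>0$ or $z(y)<0$.

Suppose $z(x)>0$. Then $x\in A$. Either $g(x)$ is nonzero and so isolated in the range of $g$, or, by (1), only finitely many points lie above $x$. Consequently $g(y)-g(x)\ge\delta$ for some $\delta>0$ depending only on $g$ and the finite set $A$. The case $z(y)<0$ is symmetric. Since $\|z\|_\infty\le M/a_n$, we have $g+z\in K$ once $a_n\ge2M/\delta$.

For such $n$, Lemma 6 and the triangle inequality give
$$a_n\|\Delta_n-R_n\|_{r,w_n}\le2a_n\|R_n-z\|_{r,w_n}\le2\Lambda^{1/r}\sup_{v\in\mathcal C}\big\|\min(|v|,\eta)\big\|_r.$$
The right side tends to zero as $\eta\downarrow0$, by Dini's theorem. Tightness lets us choose $\mathcal C$ so that $\sup_n\mathbb P(a_nR_n\notin\mathcal C)$ is arbitrarily small. This proves (c). ∎

**Recovering the results of [AP].** Display the weights as a superscript. Adding the variational inequalities for two weight vectors gives
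$$\|\varphi^wh-\varphi^{w'}h\|_2\le\Lambda\|(w-w')(h-\varphi^wh)\|_2.$$
With Lemma 5, this makes $\varphi^wh$ jointly continuous in $h\in\ell_2$ and in $w$ under coordinatewise convergence. Suppose $w_n$ converges coordinatewise in probability to a fixed $w$, and $a_n(\hat g_n-g)\Rightarrow\lambda$ in $\ell_2$. Then $a_nR_n\Rightarrow\varphi^w(\lambda)$, and (c) applies. When the rate varies between blocks, (b) gives finite-dimensional convergence on $\{g\ne0\}$.

Two examples, both with unit weights, explain the differences from the statement in [AP].

*The constraints (1) are needed.* Take $\mathcal X=\mathbb N\cup\{\infty\}$ with the usual order, $g(i)=-2^{-i}$, $g(\infty)=0$, and $\hat g_n=g-n^{-1/2}e_\infty$. Every $f\in K$ has $f(\infty)\ge0$, so $\Pi\hat g_n=g$. All level sets are singletons, so omitting (1) predicts the incorrect limit $-e_\infty$.

*Norm convergence can fail with different rates.* Take $\mathcal X=\mathbb N$ and $g(i)=-2^{-i}$. Use rate $n^{1/4}$ at odd indices and $n^{1/2}$ at even indices. Put $k=2\lceil\log_2n\rceil+1$ and $\hat g_n=g-n^{-1/3}e_k$. The normalized basic error has norm $n^{-1/12}\to0$.

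Let $f=\Pi\hat g_n$, and let $j$ be the least index with $f(j)=f(k)$. Lowering $f$ slightly on $[j,k]$ preserves isotonicity, so $\sum_{i=j}^kf(i)\le\sum_{i=j}^k\hat g_n(i)\le-n^{-1/3}$. Hence $f(k-1)\le f(k)\le-n^{-1/3}/k$. At the even index $k-1$ we get $n^{1/2}(f-g)(k-1)\to-\infty$.

## 4. Proof of Theorem 4

We add the observations one at a time after Gaussian smoothing, as in Lindeberg's method. The cost of each step is controlled by a bound in the spirit of Gaussian anti-concentration [CCK]. The essential observation is that the margins $D_x$ defined below are themselves isotonic.

**Step 1: reduction to a finite preorder.** Every finite subfamily generates a finite lattice. By monotone convergence, we may assume that $\mathcal L$ is finite.

Consider the atoms of the algebra generated by $\mathcal L$. Let $B$ consist of those that have positive probability and lie in $\bigcup\mathcal L$, and let $p_x>0$ be their probabilities. We may regard $\mathcal L$ as a lattice of subsets of $B$ containing $\emptyset$ and $B$.

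Declare $x\preceq y$ if every member containing $x$ also contains $y$. Then $\mathcal L$ is exactly the family of upper sets of this preorder. Indeed, an upper set is the union, over its points $x$, of the smallest member containing $x$.

Take $W_x=\sqrt{p_x}Z_x$ and define, for $h\in\mathbb R^B$,
$$F(h)=\max_{U\text{ upper}}h(U),\qquad\gamma(u)=\mathbb EF(W-up).\tag{3}$$
By continuity we may assume $u>0$. Put
$$s=\frac1{\sqrt2}+\frac u{3\sqrt n},\qquad\lambda=\frac us,\qquad H(h)=\mathbb EF(h+sW).$$
Both $F$ and $H$ are convex, and $F\le H$ by Jensen's inequality.

**Step 2: the margins.** Define
$$D_x(h)=\max_{U\ni x}h(U)-\max_{U\not\ni x}h(U),$$
with both maxima over upper sets. For every real $a$,
$$D_x(h+ae_x)=D_x(h)+a,\qquad F(h+ae_x)-F(h)=\int_0^a1\{D_x(h)+b>0\}\,db.\tag{4}$$

If $x\preceq y$, every upper set containing $x$ contains $y$, and every upper set omitting $y$ omits $x$. Thus $D_x(h)\le D_y(h)$. For fixed $h$, the random set
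$$U_b=\{x:D_x(h+sW)+b>0\}$$
is therefore an upper set. Put $q_x(b)=\mathbb P(x\in U_b)$ and $m(b)=\sum_xp_xq_x(b)=\mathbb E\,p(U_b)$.

**Step 3: a differential inequality.** By (4), $D_x(h+sW)=sW_x+\rho_x$, where $\rho_x$ is independent of $W_x$. Let $\Phi$ be the standard normal distribution function, and put $\zeta=(\rho_x+b)/(s\sqrt{p_x})$. Conditioning on $\rho_x$ gives
$$q_x(b)=\mathbb E\Phi(\zeta),\qquad q_x'(b)=\frac{\mathbb E\Phi'(\zeta)}{s\sqrt{p_x}},\qquad\mathbb E[W_x1_{x\in U_b}]=\sqrt{p_x}\,\mathbb E\Phi'(\zeta).$$
Summing over $x$, and using that $U_b$ is an upper set, we obtain
$$s\,m'(b)=\mathbb EW(U_b)\le\gamma(u)+u\,m(b).$$

So $M(b)=m(b)+\gamma(u)/u$ is nonnegative and $e^{-\lambda b}M(b)$ is nonincreasing. Thus $M(b)\le M(0)e^{\lambda b}$ for $b\ge0$, and the reverse inequality holds for $b\le0$. For either sign of $a$, integration gives
$$\int_0^am(b)\,db\le a\,m(0)+\frac{e^{\lambda a}-1-\lambda a}{\lambda}\,M(0).\tag{5}$$
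Take $a=\pm n^{-1/2}$. Then $1-\lambda|a|/3=1/(\sqrt2s)>0$, and
$$\frac{e^{\lambda a}-1-\lambda a}{\lambda}\le\frac{\lambda a^2}{2(1-\lambda|a|/3)}=\frac u{\sqrt2\,n}=:\kappa.\tag{6}$$

**Step 4: adding observations.** Let $\xi=e_x$ with probability $p_x$, and let $\xi=0$ with the remaining probability. By (4), $\partial_xH(h)=q_x(0)$. Convexity then gives $H(h+tp)\ge H(h)+t\,m(0)$ for every real $t$. Combining this with (4)–(6),
$$\begin{aligned}\mathbb EH(h+a\xi)&=H(h)+\int_0^am(b)\,db\\&\le H(h)+(a+\kappa)m(0)+\kappa\gamma(u)/u\\&\le H\big(h+(a+\kappa)p\big)+\kappa\gamma(u)/u.\end{aligned}$$
This holds for every $h$. Replacing $h$ by $h-(a+\kappa)p$ gives
$$\mathbb EH\big(h+a(\xi-p)-\kappa p\big)\le H(h)+\kappa\gamma(u)/u.$$

Apply this conditionally to each of the $n$ observations, starting from $h=-(su)p$, where $H(h)=s\gamma(u)$. Since $su+n\kappa=cu$, we conclude that
$$\mathbb EF(\pm\mathbb G_n-cu\,p)\le\mathbb EH(\pm\mathbb G_n-cu\,p)\le(s+n\kappa/u)\gamma(u)=c\gamma(u).\qquad∎$$

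## 5. Proof of Theorem 2

Put $\mathbb G_n=\sqrt n(\hat p_n-p)$ and $W_x=\sqrt{p(x)}Z_x$.

**Proposition 7.** For every block $B$, every $n$, and $1\le r\le2$,
$$\mathbb E\|\Pi_B\mathbb G_n\|_r^r\le C_r\,\mathbb E\|\Pi_BW\|_r^r=C_r\,p(B)^{r/2}\omega_r(B).$$

*Proof.* Restrict all vectors to $B$, and define $F$ and $\gamma$ by (3). If $f=\Pi_Bh$, then $h(U)\le f(U)$ for every upper set $U$. Equality holds for $U=\{f>y\}$, because $f\pm\varepsilon1_U$ is isotonic for small $\varepsilon$. Therefore $F(h-y\mathbf 1)=\sum_x(f(x)-y)_+$, and
$$\|(\Pi_Bh)_+\|_1=F(h),\qquad\|(\Pi_Bh)_+\|_r^r=r(r-1)\int_0^\infty y^{r-2}F(h-y\mathbf 1)\,dy\quad(r>1).\tag{7}$$

The negative part of $\Pi_Bh$ is the positive part of the isotonic regression of $-h$ for the reversed order. As $W$ is symmetric, it suffices to compare positive parts for both $\pm\mathbb G_n$ and an arbitrary preorder on $B$. For $r=1$, this is Theorem 4 with $u=0$.

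Let $1<r\le2$ and $\beta_\pm(t)=\mathbb EF(\pm\mathbb G_n-tp)$. Since $p$ is constant on $B$, (7) reduces the claim to
$$\int_0^\infty t^{r-2}\beta_\pm(t)\,dt\le16I,\qquad I=\int_0^\infty u^{r-2}\gamma(u)\,du.\tag{8}$$

For $u\le\sqrt n$, the constant in Theorem 4 is less than 2. Since $\beta_\pm$ is nonincreasing,
$$\beta_\pm(t)\le2\gamma(t/2),\qquad0\le t\le2\sqrt n.\tag{9}$$
This range contributes at most $2^rI\le4I$. Also $-\mathbb G_n\le\sqrt n\,p$, so $\beta_-(t)=0$ for $t\ge\sqrt n$.

It remains to treat $\beta_+(t)$ for $t\ge2\sqrt n$. For nonnegative vectors $a,b,\mu$, taking the union of two maximizing sets shows that
$$F(a-\mu)+F(b-\mu)\le F(a+b-\mu).$$
Let $N_n$ be the vector of counts from $n$ observations. Splitting $kn$ observations into $k$ groups gives $k\,\mathbb EF(N_n-\mu)\le\mathbb EF(N_{kn}-\mu)$.

For $k\ge1$, put $u_k=\sqrt{kn}$ and $J_k=[(3k-1)\sqrt n,(3k+2)\sqrt n]$, and set $u_0=0$. For $t\in J_k$,
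$$\beta_+(t)\le\frac{\mathbb EF(N_n-3kn\,p)}{\sqrt n}\le\frac{\mathbb EF(N_{kn}-3kn\,p)}{k\sqrt n}\le\frac{2\gamma(u_k)}{\sqrt k}.$$
The last step is (9) for sample size $kn$, at its right endpoint.

On $J_k$ we have $t\ge u_k$. Moreover $u_k-u_{k-1}\ge\frac12\sqrt{n/k}$, and $u^{r-2}\gamma(u)$ is nonincreasing. Hence
$$\int_{J_k}t^{r-2}\beta_+(t)\,dt\le6\sqrt{n/k}\;u_k^{r-2}\gamma(u_k)\le12\int_{u_{k-1}}^{u_k}u^{r-2}\gamma(u)\,du.$$
The sum over $k$ is at most $12I$, which proves (8). ∎

**Proof of Theorem 2.** The vector $\sqrt nR_n=\varphi(\mathbb G_n)$ equals $\Pi_B\mathbb G_n$ on each block and vanishes on $\{p=0\}$. So (a) follows from Theorem 1(a) and Proposition 7.

Realize $Y$ as $W-\zeta p$, where now $\zeta=\sum_xW_x$ is a standard normal variable. Since $p$ is constant on blocks,
$$\varphi(Y)=\varphi(W)-\zeta p,\qquad\mathbb E\|\varphi(W)\|_r^r=S_r(p).\tag{10}$$
Choose finite unions of blocks $A_k\uparrow\{p>0\}$. For each $k$, the multivariate central limit theorem gives
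$$\varphi(\mathbb G_n)1_{A_k}\Rightarrow\varphi(Y)1_{A_k}.\tag{11}$$

(b) By (10), $\varphi(Y)\in\ell_r$ almost surely. By Proposition 7,
$$\sup_n\mathbb E\|\varphi(\mathbb G_n)1_{A_k^c}\|_r^r\le C_r\sum_{B\not\subset A_k}p(B)^{r/2}\omega_r(B)\longrightarrow0.$$
Together with (11), this gives $\varphi(\mathbb G_n)\Rightarrow\varphi(Y)$ in $\ell_r$. Theorem 1(c) now yields $V_n\Rightarrow\varphi(Y)$.

For each block, $\mathbb E\|\Pi_B\mathbb G_n\|_r^r\to\mathbb E\|\Pi_BY\|_r^r$, because the coordinates of $\mathbb G_n$ have bounded fourth moments. Proposition 7 permits dominated convergence in the sum over blocks. By Theorem 1(a), it follows that $\limsup_n\mathbb E\|V_n\|_r^r\le\mathbb E\|\varphi(Y)\|_r^r$. Weak convergence gives the matching lower bound.

(c) Put $L_k=\|\varphi(W)1_{A_k}\|_r$. It is a 1-Lipschitz function of $(Z_x)_{x\in A_k}$, by Lemma 5 and the bound $\|\sqrt p\,z\|_r\le\|\sqrt p\,z\|_1\le\|z\|_2$. The Gaussian Poincaré inequality gives $\operatorname{Var}L_k\le1$.

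Since $\mathbb EL_k^r\to\infty$ and $r\le2$, it follows that $\mathbb EL_k\to\infty$. Chebyshev's inequality and monotonicity give $L_k\to\infty$ almost surely. By (10), $\|\varphi(Y)\|_r=\infty$ almost surely.

Finally, $\|R_n\|_\infty\le\|\hat p_n-p\|_2\to0$ in probability. Theorem 1(b) and (11) give $V_n1_{A_k}\Rightarrow\varphi(Y)1_{A_k}$. Thus, for every $M$,
$$\limsup_n\mathbb P(\|V_n\|_r\le M)\le\mathbb P(\|\varphi(Y)1_{A_k}\|_r\le M).$$
The right side tends to zero as $k\to\infty$. ∎

## 6. Explicit criteria and examples

**Proof of Corollary 3.** (a) Let $B$ have size $N$ and width $d$. It suffices to show that, for $1\le r<2$ and a constant $C_r'$ depending only on $r$,
$$\mathbb E|Z_x|^r\,N^{1-r}\le\omega_r(B)\le C_r'\,d^{r/2}N^{1-r}.\tag{12}$$
The lower bound follows from Jensen's inequality, since $\Pi_B$ preserves the coordinate average.

For the upper bound, Dilworth's theorem partitions $B$ into $d$ chains, of sizes $N_i$. On each chain, the maximum of $Z(U)-y|U|$ over upper sets is bounded by the maximum of a Gaussian random walk with $N_i$ steps and drift $-y$, where $y\ge0$.

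The expectation of that maximum is at most $2\sqrt{N_i}$ by Doob's inequality. It is also at most $1/(2y)$, since the exponential martingale bounds its tail at level $b$ by $e^{-2yb}$. Summing over chains gives
$$\mathbb EF(Z-y\mathbf 1)\le\min\{2\sqrt{dN},\,d/(2y)\}.$$
Insert this in (7), splitting the integral at $y=\sqrt{d/N}$, and do the same for the reversed order. This proves (12).

(b) Couple samples from $p$ and $q$ so that each pair differs with probability $\|p-q\|_1/2$. Then $\mathbb E\|\hat p_n-\hat q_n\|_1\le\|p-q\|_1$. By Lemma 5,
$$\|\Pi\hat p_n-p\|_1\le\|\hat p_n-\hat q_n\|_1+\|\Pi\hat q_n-q\|_1+\|q-p\|_1.$$
Take expectations and apply Theorem 2(a) to $q$. ∎

In the following examples the weights are one and the constraint is that functions decrease.

**Example 1: an inconsistent basic estimator.** On $\mathbb N$, let $B_j=[2^{j-1},2^j)$ and $g=2^{-j}$ on $B_j$. Put
$$\hat g_n=g+n^{-1/2}\sum_{j\le n}|B_j|^{-1/2}Z1_{B_j}.$$
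Then $\|\hat g_n-g\|_2\to1$ in probability. The classical identity for chains (see [ALMT]) gives $\mathbb E\|\Pi_{B_j}Z\|_2^2=\sum_{i\le|B_j|}1/i\le j$. Since $\sum_jj/|B_j|<\infty$, the sequence $\sqrt nR_n$ converges almost surely in $\ell_2$. By Theorem 1, $\sqrt n(\Pi\hat g_n-g)$ converges in probability to the same limit.

**Example 2: a heavy-tailed pmf.** Let $p$ be constant on each $B_j$, with $p(B_j)\propto j^{-3}$. Corollary 3 gives a $\sqrt n$ limit law for $\Pi\hat p_n$ in $\ell_1$. In contrast, $\hat p_n$ charges at most $n$ points, so for some $c>0$ and all $n\ge2$,
$$\|\hat p_n-p\|_1\ge\sum_{x>n}p(x)\ge c(\log n)^{-2}.$$

**Example 3: a bimonotone pmf.** On $\mathbb N^2$, let $p$ be constant on each shell $B_j=\{x:2^{j-1}\le\max(x_1,x_2)<2^j\}$, with $p(B_j)\propto j^{-5}$. We claim that $\omega_1(B_j)\le Cj$.

Every upper set of $B_j$ is the trace of an upper set $U$ of $\{1,\dots,2^j\}^2$. For $0\le i\le j$, let $U_i$ be the union of the dyadic squares of side $2^{j-i}$ contained in $U$. There are at most $4^{2^i}$ possible staircases $U_i$, and $U_{i+1}$ determines $U_i$. Each diagonal of squares contains at most one partially covered square, so $|U\setminus U_i|\le2^{i+1}4^{j-i}$.

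The standard bound for a maximum of finitely many Gaussians gives
$$\mathbb E\max_UZ\big((U_{i+1}\setminus U_i)\cap B_j\big)\le C2^j.$$
The same bound holds for $U_0\cap B_j$. Sum over $i$, apply (7) for both directions of the order, and use $|B_j|\asymp4^j$. This proves the claim.

Thus $S_1(p)<\infty$, and $\Pi\hat p_n$ has a $\sqrt n$ limit law in total variation. As in Example 2, $\|\hat p_n-p\|_1\ge c(\log n)^{-4}$.

## 7. Pregaussian lattices are Donsker

For the lattice of finite subsets of $\mathbb N$, the following result is the sufficiency half of the Borisov–Durst theorem.

**Corollary 8.** If a family $\mathcal L$ as in Theorem 4 is $P$-pregaussian, then it is $P$-Donsker.

*Proof.* Put $d(U,U')=P(U\triangle U')$. By hypothesis, $W$ has a version with bounded, uniformly $d$-continuous paths. Its supremum is integrable, so dominated convergence gives
$$\Omega(u):=\mathbb E\sup_{U,U'}\big[|W(U)-W(U')|-u\,d(U,U')\big]\to0\qquad(u\to\infty).$$
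By Sudakov's theorem [LT, Section 3.3], the covering numbers of $(\mathcal L,d)$ satisfy $\delta\log\mathcal N(\delta)\to0$ as $\delta\downarrow0$.

Fix $U'$. The families $\{U\setminus U':U\in\mathcal L\}$ and $\{U'\setminus U:U\in\mathcal L\}$ are lattices containing $\emptyset$. On them, $W$ equals $W(U\cup U')-W(U')$ and $W(U')-W(U\cap U')$, respectively. Define
$$\Xi(U')=\sup_{U:\,d(U,U')\le\delta}|\mathbb G_n(U)-\mathbb G_n(U')|.$$
For $n\ge u^2$, Theorem 4, applied to both lattices and both signs, gives $\mathbb E\Xi(U')\le8(u\delta+\Omega(u))$.

Talagrand's inequality [T] states that, for a universal $C$ and all $y>0$,
$$\mathbb P\Big(\Xi(U')>C\big(\mathbb E\Xi(U')+\sqrt{\delta y}+y/\sqrt n\big)\Big)\le Ce^{-y}.$$
A union bound over the centers $U'$ of a minimal $\delta$-net gives
$$\limsup_n\mathbb E\max_{U'}\Xi(U')\le C'\Big(u\delta+\Omega(u)+\sqrt{\delta\log(2\mathcal N(\delta))}\Big).$$
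Let $\delta\downarrow0$ and then $u\to\infty$. This is the finite-approximation criterion for asymptotic tightness [vdVW, Section 1.5]. The multivariate central limit theorem completes the proof. ∎

## References

- [ALMT] D. Amelunxen, M. Lotz, M. McCoy and J. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3 (2014).
- [AP] D. Anevski and V. Pastukhov. The asymptotic distribution of the isotonic regression estimator over a general countable pre-ordered set. arXiv:1709.03807.
- [B] L. Birgé. The Grenander estimator: a nonasymptotic approach. *Ann. Statist.* 17 (1989), 1532–1549.
- [CCK] V. Chernozhukov, D. Chetverikov and K. Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* 162 (2015).
- [FS] Z. Fang and A. Santos. Inference on directionally differentiable functions. *Rev. Econ. Stud.* 86 (2019).
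- [H] A. Haraux. How to differentiate the projection on a convex set in Hilbert space. *J. Math. Soc. Japan* 29 (1977).
- [JW] H. Jankowski and J. Wellner. Estimation of a discrete monotone distribution. *Electron. J. Stat.* 3 (2009); arXiv:0910.3221.
- [LT] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
- [P] V. Pastukhov. Grenander–Stone estimator: stacked constrained estimation of a discrete distribution over a general directed acyclic graph. arXiv:2210.10395.
- [RWD] T. Robertson, F. Wright and R. Dykstra. *Order Restricted Statistical Inference*. Wiley, 1988.
- [T] M. Talagrand. New concentration inequalities in product spaces. *Invent. Math.* 126 (1996).
- [vdVW] A. van der Vaart and J. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
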